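\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\ga{\gamma}
\def\lam{\lambda}
\def\na{\nabla}

\title{A short proof of Nguyen's theorem on maximizers for a critical Sobolev problem under constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of V.~H.~Nguyen determines when $\|u\|_p^p+\al\|u\|_{p^*}^{p^*}$ has a maximizer in $W^{1,p}(\R^N)$ subject to $\|\na u\|_p^\ga+\|u\|_p^\ga=1$. We prove the whole theorem, including the threshold cases, in about a page. Like the original proof, ours starts from scaling and the sharp Sobolev inequality. It needs no truncation of extremals and no monotonicity analysis: the three cases with $\ga>p$ are read off from a single criterion. We also give short proofs of the uniqueness of maximizers and of the subcritical theorem of Ishiwata and Wadade.
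\end{abstract}

\section{Introduction}

Fix $N\geq2$ and $1<p\leq N$, and put $p^*=Np/(N-p)$, read as $\infty$ when $p=N$. All functions are real valued. For $\ga>0$ set
\[
\Sigma_\ga=\{u\in W^{1,p}(\R^N):\ \|\na u\|_p^\ga+\|u\|_p^\ga=1\}.
\]
For $\al>0$ and a finite exponent $q\in(p,p^*]$, we ask whether the supremum
\begin{equation}\label{eq:D}
D=\sup_{u\in\Sigma_\ga}J(u),\qquad J(u)=\|u\|_p^p+\al\|u\|_q^q,
\end{equation}
is attained. The question grew out of Ishiwata's work \cite{I} on the Moser--Trudinger functional on $\R^N$, whose first two terms form a functional of this type. The answer is expressed through the threshold
\begin{equation}\label{eq:threshold}
\al_*=\inf_{u\in\Sigma_\ga}\frac{1-\|u\|_p^p}{\|u\|_q^q}\geq0,
\end{equation}
which depends only on $N,p,q$ and $\ga$.

The subcritical problem was solved by Ishiwata and Wadade \cite{IW1,IW2}, who used rearrangement and an analysis of vanishing sequences. Their result involves the Gagliardo--Nirenberg constant
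\begin{equation}\label{eq:GN}
B=\sup_{u\in W^{1,p}(\R^N)\setminus\{0\}}\frac{\|u\|_q^q}{\|\na u\|_p^{\ga_c}\|u\|_p^{q-\ga_c}},\qquad \ga_c=\frac{N(q-p)}p .
\end{equation}

\begin{theorem}[Ishiwata and Wadade]\label{thm:sub}
Assume $1<p\leq N$ and $p<q<p^*$.
\begin{enumerate}
\item[(1)] For $\ga>\ga_c$, one has $\al_*=0$, and $D$ is attained for every $\al>0$.
\item[(2)] For $\ga=\ga_c$, one has $\al_*=p/(\ga_cB)$, and $D$ is attained if and only if $\al>\al_*$.
\item[(3)] For $\ga<\ga_c$, $D$ is attained if and only if $\al\geq\al_*$.
\end{enumerate}
\end{theorem}

In the critical case $p<N$, $q=p^*$, maximizing sequences may concentrate as well as vanish. The relevant inequality is now the sharp Sobolev inequality
\begin{equation}\label{eq:Sobolev}
\|u\|_{p^*}\leq S_{N,p}\|\na u\|_p,\qquad u\in\dot W^{1,p}(\R^N),
\end{equation}
where $\dot W^{1,p}(\R^N)$ is the completion of $C_0^\infty(\R^N)$ in the norm $\|\na u\|_p$. Its nonzero extremals are exactly the functions $\mu\,u_*(\lam(x-x_0))$ with $\mu\neq0$, $\lam>0$, $x_0\in\R^N$ and
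\[
u_*(x)=\bigl(1+|x|^{\frac p{p-1}}\bigr)^{-\frac{N-p}p};
\]
see Aubin \cite{A}, Talenti \cite{T} and, for all cases of equality, \cite{CNV}. By density, $S_{N,p}$ is also the best constant on $W^{1,p}(\R^N)$. Since $u_*\in L^p(\R^N)$ exactly when $p(N-p)/(p-1)>N$,
\begin{equation}\label{eq:input}
S_{N,p}\text{ is attained in }W^{1,p}(\R^N)\quad\Longleftrightarrow\quad p<N^{1/2}.
\end{equation}
These classical facts are the only outside input in Nguyen's proof of the following theorem \cite[Theorem 1.2]{N}, and they are the only outside input in ours. In \cite{N}, $D$ and $\al_*$ are written $D_{N,p,\ga,\al}$ and $\al_{N,p}(\ga)$.

\begin{theorem}[Nguyen]\label{thm:main}
Assume $1<p<N$, $q=p^*$ and $\al,\ga>0$. When $p\geq N^{1/2}$, $D$ is never attained. When $p<N^{1/2}$, the following hold.
\begin{enumerate}
\item[(1)] For $\ga>p^*$, one has $\al_*=0$, and $D$ is attained for every $\al>0$.
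\item[(2)] For $\ga=p^*$, one has $\al_*=p/(p^*S_{N,p}^{p^*})$, and $D$ is attained if and only if $\al>\al_*$. Also, $D=1$ for $\al\leq\al_*$.
\item[(3)] For $p<\ga<p^*$, $D$ is attained if and only if $\al\geq\al_*$. Also, $D=1$ for $\al\leq\al_*$.
\item[(4)] For $\ga\leq p$, one has $\al_*=S_{N,p}^{-p^*}$ and $D=\max\{1,\al S_{N,p}^{p^*}\}$, and $D$ is never attained.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Parts (1)--(3) will all come from the next statement.

\begin{theorem}\label{thm:criterion}
Assume $1<p<N^{1/2}$, $q=p^*$ and $\ga>p$, and set
\[
\ell(s)=\frac{1-(1-s)^{p/\ga}}{S_{N,p}^{p^*}\,s^{p^*/\ga}},\qquad 0<s\leq1 .
\]
Then $\al_*=\inf\ell$, and $D$ is attained if and only if $\al\geq\ell(s)$ for some $s\in(0,1]$.
\end{theorem}

Here $s$ stands for $\|\na u\|_p^\ga$. The criterion admits the endpoint $s=1$, although this value represents concentration and is taken by no function in $\Sigma_\ga$. For this reason we never have to find where $\ell$ is smallest, or even check that this happens in the interior. The behavior of $\ell$ at $0$ and Bernoulli's inequality decide all three cases.

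Let us compare this with earlier work. The reduction of \eqref{eq:D} to one variable by scaling is due to Nguyen, and we keep it. Ishiwata and Wadade \cite{IW3} later used his method for functions of bounded variation. Nguyen first proves formulas for $D$ and $\al_*$, each by a pair of estimates involving truncations of $u_*$. He then treats the four ranges of $\ga$ by four separate studies of the sign of a derivative. For $p<\ga<p^*$ he locates the minimum of $\ell$ by two differentiations, and runs an induction through derivatives of order up to $\lceil p^*/\ga\rceil$. He observes after his Lemma 2.7 that this induction is needed only for uniqueness; the other steps remain in the proof so shortened.

We remove those steps as well. Comparing functions with the same two norms $\|u\|_p$ and $\|\na u\|_p$ makes truncation unnecessary. Reading $\al_*$ off from the condition $D=1$ removes the second variational computation. Theorem \ref{thm:criterion} replaces the studies of derivatives for $\ga>p$, and none is needed for $\ga\leq p$. Uniqueness, too, survives, by Rolle's theorem in place of the induction.

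Several ingredients below are borrowed. The function $k$ of \eqref{eq:k} and, up to a constant factor, $\ell$ occur in the proof of \cite[Lemma 2.7]{N}. The exclusion of concentration for $\ga>p$ corresponds to \cite[Proposition 2.1]{N}, and the chord bound in part (4) to \cite[Lemma 2.8]{N}. Theorem \ref{thm:criterion} develops the observation of Nguyen just mentioned. Prescribing two norms by scaling is a standard device; see Weinstein \cite{W}, and Lam, Lu and Zhang \cite{LLZ} for Moser--Trudinger suprema under similar constraints.

Section 2 proves Theorems \ref{thm:criterion} and \ref{thm:main} and then describes the maximizers. Section 3 adapts the argument to Theorem \ref{thm:sub}. Section 4 comments on Nguyen's formulas and on the fractional Laplacian.

\section{Proof of Theorem \ref{thm:main}}

In this section $q=p^*$, and we write
\[
a=\frac p\ga,\qquad b=\frac{p^*}\ga,\qquad Q(u)=\frac{\|u\|_{p^*}^{p^*}}{\|\na u\|_p^{p^*}},\qquad K=\sup_{W^{1,p}(\R^N)\setminus\{0\}}Q=S_{N,p}^{p^*}.
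\]
For $u\in\Sigma_\ga$, the number $s=\|\na u\|_p^\ga$ lies in $(0,1)$, and
\begin{equation}\label{eq:J}
J(u)=(1-s)^a+\al\,Q(u)\,s^b .
\end{equation}
Replacing a nonzero $v\in W^{1,p}(\R^N)$ by $\mu\,v(\lam\,\cdot)$, with $\mu,\lam>0$, multiplies $\|v\|_p$ by $\mu\lam^{-N/p}$, and multiplies both $\|\na v\|_p$ and $\|v\|_{p^*}$ by $\mu\lam^{1-N/p}$. So we can give $\|v\|_p$ and $\|\na v\|_p$ any positive values without changing $Q(v)$.

When $p<N^{1/2}$, rescale $u_*$ in this way to obtain, for each $s\in(0,1)$, a function $w_s\in\Sigma_\ga$ with $\|\na w_s\|_p^\ga=s$ and $Q(w_s)=K$. By \eqref{eq:J}, the largest value of $J$ for a given $s$ is then
\begin{equation}\label{eq:k}
J(w_s)=k(s):=(1-s)^a+\al Ks^b .
\end{equation}
The function $k$ is continuous on $[0,1]$. Hence, for $p<N^{1/2}$,
\begin{equation}\label{eq:reduction}
D=\max_{[0,1]}k,\qquad D\text{ is attained}\iff k\text{ has a maximum point in }(0,1).
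\end{equation}
In particular $D\geq k(0)=1$. By \eqref{eq:threshold}, $\al\leq\al_*$ just says that $J\leq1$ on $\Sigma_\ga$, so
\begin{equation}\label{eq:one}
\al\leq\al_*\iff D=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
On $(0,1]$ we have $k(s)-1=Ks^b(\al-\ell(s))$. Thus $D=1$ if and only if $\al\leq\inf\ell$. This holds for every $\al>0$, and $\al_*$ and $\inf\ell$ are nonnegative, so \eqref{eq:one} gives $\al_*=\inf\ell$.

Since $a<1$, we have $k'(s)\to-\infty$ as $s\uparrow1$, so $1$ is not a maximum point of $k$. By \eqref{eq:reduction}, $D$ is therefore attained if and only if $k$ has a maximum point other than $0$. This happens if and only if some $s\in(0,1]$ satisfies $k(s)\geq k(0)=1$, that is, $\al\geq\ell(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $p\geq N^{1/2}$ and let $u\in\Sigma_\ga$. By \eqref{eq:input} there is $v\in W^{1,p}(\R^N)$ with $Q(v)>Q(u)$. Rescale it so that $\|v\|_p=\|u\|_p$ and $\|\na v\|_p=\|\na u\|_p$. Then $v\in\Sigma_\ga$, and $J(v)>J(u)$ by \eqref{eq:J}. So there is no maximizer.

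Suppose next that $p<N^{1/2}$ and $\ga>p$. The assertions $D=1$ are contained in \eqref{eq:one}. For the others we apply Theorem \ref{thm:criterion}, noting that $\ell(s)\sim(a/K)s^{1-b}$ as $s\downarrow0$.
\begin{enumerate}
\item[(1)] If $\ga>p^*$, then $b<1$ and $\ell(0+)=0$. So $\al_*=0$, and $D$ is attained for every $\al>0$.
\item[(2)] If $\ga=p^*$, then $b=1$ and $\ell(0+)=a/K$, while $\ell>a/K$ on $(0,1]$ by Bernoulli's inequality $(1-s)^a<1-as$. So $\al_*=a/K=p/(p^*K)$, and $D$ is attained exactly for $\al>\al_*$.
\item[(3)] If $\ga<p^*$, then $b>1$ and $\ell(0+)=\infty$. So the continuous function $\ell$ has a minimum on $(0,1]$, and $D$ is attained exactly for $\al\geq\al_*$.
\end{enumerate}

Finally suppose that $p<N^{1/2}$ and $\ga\leq p$. Then $b>a\geq1$, so for $0<s<1$
\[
k(s)<(1-s)+\al Ks\leq\max\{1,\al K\}=\max\{k(0),k(1)\}.
\]
By \eqref{eq:reduction}, $D=\max\{1,\al K\}$ and $D$ is not attained. By \eqref{eq:one}, $\al_*=1/K$. This is (4).
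\end{proof}

The proof of Theorem \ref{thm:main} is complete. We end the section by recovering the description of the maximizers in \cite[Proposition 2.10]{N}.

\begin{proposition}
If $q=p^*$ and $D$ is attained, then $k$ has exactly one maximum point $s_0$ in $(0,1)$, and the maximizers are the functions $\pm w_{s_0}(\cdot-x_0)$, $x_0\in\R^N$.
\end{proposition}

\begin{proof}
We have $p<N^{1/2}$, and $s_0$ exists by \eqref{eq:reduction}. On $(0,1)$ the equation $k'(s)=0$ reads
\[
(b-1)\log s+(1-a)\log(1-s)=\log\frac a{\al Kb}.
\]
The derivative of the left side can vanish only at $s=(b-1)/(b-a)$, so $k'$ has at most two zeros in $(0,1)$. Two interior maximum points would give three zeros, by Rolle's theorem. Hence $s_0$ is unique. By \eqref{eq:J}, a function $u\in\Sigma_\ga$ is a maximizer if and only if $Q(u)=K$ and $\|\na u\|_p^\ga=s_0$. The first condition means $u=\mu\,u_*(\lam(\cdot-x_0))$. The second fixes both norms of $u$, and hence $|\mu|$ and $\lam$.
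\end{proof}

\section{A short proof of Theorem \ref{thm:sub}}

Let $q<p^*$. As in \cite[Section 3]{N}, we use the standard fact that the supremum $B$ in \eqref{eq:GN} is attained. (Following \cite{W}, symmetrize and rescale a maximizing sequence so that it is radial with $\|u_n\|_p=\|\na u_n\|_p=1$, and use the compactness of the radial embedding into $L^q(\R^N)$ \cite{Lions}.)

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Put $a=p/\ga$, $b=\ga_c/\ga$ and $c=(q-\ga_c)/\ga>0$. The quotient in \eqref{eq:GN} is invariant under $v\mapsto\mu\,v(\lam\,\cdot)$. Rescaling one of its maximizers, we obtain \eqref{eq:reduction} and \eqref{eq:one} with
\[
k(s)=(1-s)^a+\al Bs^b(1-s)^c .
\]
On $(0,1)$, the sign of $k(s)-1$ is that of $\al-\ell(s)$, where now
\[
\ell(s)=\frac{(1-s)^{-c}-(1-s)^{a-c}}{Bs^b}.
\]
Since $k(1)=0<1=k(0)$, it follows as before that $\al_*=\inf\ell$, and that $D$ is attained if and only if $\al\geq\ell(s)$ for some $s\in(0,1)$.

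We have $\ell(s)\sim(a/B)s^{1-b}$ as $s\downarrow0$, and $\ell(1-)=\infty$. Thus $\inf\ell=0$ if $b<1$, and $\ell$ has a minimum if $b>1$. This gives (1) and (3). If $b=1$, then $a-c=1-p/N\in[0,1)$, so Bernoulli's inequality yields $(1-s)^{-c}>1+cs$ and $(1-s)^{a-c}\leq1-(a-c)s$. Hence $\ell(s)>a/B=\ell(0+)$ on $(0,1)$, which gives (2).
\end{proof}

\section{Further remarks}

We did not need the values of $D$ and $\al_*$ when $q=p^*$ and $p\geq N^{1/2}$, but they also follow without truncation. By scaling, $s$ and $Q(u)$ in \eqref{eq:J} vary independently, over $(0,1)$ and over the range of $Q$. Optimizing first in $Q(u)$ gives $D=\max k$ and $\al_*=\inf\ell$ for every $p\in(1,N)$ and $\ga>0$, with $k$ as in \eqref{eq:k} and $\ell$ as in Theorem \ref{thm:criterion}. After the substitution $s=t/(1+t)$, these are the formulas of \cite[Theorem 1.3]{N}.

The gradient entered the proof of Theorem \ref{thm:main} only through its scaling and the sharp Sobolev inequality. For $0<\sigma<N/2$, replace $W^{1,p}$, $p$, $p^*$ and $\|\na u\|_p$ by $H^\sigma$, $2$, $2N/(N-2\sigma)$ and $\|(-\Delta)^{\sigma/2}u\|_2$. The two scaling factors become $\mu\lam^{-N/2}$ and $\mu\lam^{\sigma-N/2}$. By Lieb's theorem \cite{Lieb}, the extremals of the fractional Sobolev inequality are the multiples, dilates and translates of $(1+|x|^2)^{-(N-2\sigma)/2}$, and these lie in $L^2(\R^N)$ exactly when $\sigma<N/4$. With this condition in place of $p<N^{1/2}$, the same proof gives \cite[Theorem 4.2]{N}.

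\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{I} M. Ishiwata, \emph{Existence and nonexistence of maximizers for variational problems associated with Trudinger--Moser type inequalities in $\R^N$}, Math. Ann. \textbf{351} (2011), 781--804.

\bibitem{IW1} M. Ishiwata and H. Wadade, \emph{On the effect of equivalent constraints on a maximizing problem associated with the Sobolev type embeddings in $\R^N$}, Math. Ann. \textbf{364} (2016), 1043--1068.

\bibitem{IW2} M. Ishiwata and H. Wadade, \emph{On the maximizing problem associated with Sobolev type embeddings under inhomogeneous constraints}, Appl. Anal. \textbf{98} (2019).

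\bibitem{IW3} M. Ishiwata and H. Wadade, \emph{On an effect of inhomogeneous constraints for a maximizing problem of the Sobolev embedding associated with the space of bounded variation}, arXiv:1905.07759.

\bibitem{LLZ} N. Lam, G. Lu and L. Zhang, \emph{Equivalence of critical and subcritical sharp Trudinger--Moser--Adams inequalities}, arXiv:1504.04858.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{Lions} P.-L. Lions, \emph{Sym\'etrie et compacit\'e dans les espaces de Sobolev}, J. Funct. Anal. \textbf{49} (1982), 315--334.

\bibitem{N} V. H. Nguyen, \emph{Maximizers for the variational problems associated with Sobolev type inequalities under constraints}, arXiv:1705.08434. Statement numbers refer to the arXiv text.

\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

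\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
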